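\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\p{\partial}
\def\d{\delta}
\def\res{\operatorname{res}}
\def\cA{\mathcal A}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\bB{\mathbf B}
\def\bD{\mathbf D}
\def\bL{\mathbf L}
\def\bT{\mathbf T}
\def\bX{\mathbf X}
\def\bZ{\mathbf Z}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\st}[2]{\medskip\noindent{\bf #1} {\sl #2}\par\medskip}
\def\pf{\noindent{\em Proof.} }
\begin{document}

\begin{center}
{\Large\bf Modified KP and Discrete KP\\[4pt] as Bi-Hamiltonian Systems}\\[14pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
We prove that the modified KP and the discrete KP hierarchies are equivalent as
bi-Hamiltonian systems. Their equivalence as systems of equations is Dickey's
theorem [D 99]: a chain of KP operators $L_i$, linked by Darboux transformations
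$\p+v_i$, carries the same information as one infinite Lax matrix. Kac and van
de Leur [KL 18] extended the equivalence to the tau-function and eigenfunction
formulations; for the matrix hierarchy see Zabrodin [Z 18]. These equivalences
compare solutions. Poisson brackets cannot be compared by the same substitution,
because the two hierarchies have different space variables. For the discrete KP,
space is the lattice of indices $i$, Hamiltonians are sums over $i$, and $x$ is
a time. For the modified KP, Hamiltonians are integrals over $x$, and the shift
of $i$ is a B\"acklund transformation.

Much is known about each side separately. The lattice has two compatible
brackets, due to Kupershmidt [K 85]. When the Lax matrix has finitely many
diagonals, the equations in $x$ are the multi-boson KP hierarchies of Bonora and
Xiong [BX 92]. Their brackets were obtained by reduction from those of KP, and
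the shift was shown to be canonical ([ANP 94], [AFZ 94]). Aratyn, Nissimov and
Pacheva end [ANP 94] with the problem of relating the lattice brackets to the
brackets in $x$. For the ordinary Toda lattice, the passage to the nonlinear
Schr\"odinger hierarchy and its two brackets is in [CDZ 04], and a general
theory of such passages is in [LWZ 23]. Both papers first replace the lattice by
a continuous variable and use formal series in the lattice step. We know of no
earlier solution of the problem on the lattice itself, or for the full
hierarchies of [D 99].

{\em We construct a canonical correspondence between Hamiltonian structures in a
discrete and in a continuous space variable (Theorem 2.5). It turns the two
brackets of the discrete KP into two explicit compatible local brackets of the
modified KP. These are invariant under the Darboux shift, they restrict to the
two KP brackets on every $L_i$, and they generate the same flows from
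corresponding Hamiltonians (Theorem 4.3).}

The correspondence is defined for any lattice equation with finitely many fields
in each of the two descriptions, integrable or not. We compute it for Lax
matrices with $m$ diagonals below the main one, which solves the problem of
[ANP 94] for both brackets and every $m$. The result stabilizes as $m$ grows,
and this gives the theorem for the full hierarchies. We quote the standard
formal calculus of variations and the Poisson property of the two lattice
brackets. The rest is proved here.

\sect{1. The two hierarchies.}

This section restates the theorem of [D 99] in the algebraic form that we need.

Let $\cA$ be the algebra of differential polynomials over $\mathbb C$ in $v_i$
($i\in\mathbb Z$) and $a_k$ ($k\ge1$). A prime denotes the derivative $\p$. Put
$$L=\p+\sum_{k\ge1}a_k\p^{-k},\qquad D_0=1,\quad D_{i+1}=(\p+v_i)D_i,\qquad
L_i=D_iLD_i^{-1}\quad(i\in\mathbb Z).$$
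For a pseudodifferential operator ($\Psi$DO), the subscripts $\pm$ denote the
differential part and the remainder, $\res$ is the coefficient of $\p^{-1}$, and
$*$ is the formal adjoint.

\st{Definition 1.1 ([D 99]).}{The modified KP hierarchy consists of the
derivations $\p_k$ of $\cA$ that commute with $\p$ and satisfy
$$\p_kL=[(L^k)_+,L],\qquad
\p_kv_i=(L_{i+1}^k)_+(\p+v_i)-(\p+v_i)(L_i^k)_+.\eqno(1.1)$$}

In particular $\p_1=\p$. The formulas $Sv_i=v_{i+1}$, $SL=L_1$ define an
automorphism $S$ of $\cA$ commuting with $\p$. We have $SD_i=D_{i+1}D_1^{-1}$,
and we write $\Delta=S-1$.

Every $\Psi$DO $X$ has a unique expansion $\sum_jx_jD_j$, and
$x_j=\res(XD_{j+1}^{-1})$. Let $\bD$ be the column of the $D_i$. Define a
$\mathbb Z\times\mathbb Z$ matrix $\bL$ by
$$\bD L=\bL\bD.\eqno(1.2)$$
Then $S\bL_{ij}=\bL_{i+1,j+1}$, $\bL_{i,i+1}=1$, $\bL_{ii}=-v_i$, and
$\bL_{ij}=0$ for $j>i+1$. Put $u_k=\bL_{0,-k}$ for $k\ge0$. For a matrix, the
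subscript $+$ keeps the entries with $j\ge i$, and $-$ keeps the others. Let
$\bB=\bL_+$.

\st{Lemma 1.2.}{Let $\sigma$ be a derivation from $\cA$ to a differential
$\cA$-module, commuting with $\p$. Suppose that $\sigma L=[T,L]$ and
$\sigma\bD=\bT\bD-\bD T$, where $\bT$ has finitely many diagonals above the main
one. Then $\sigma\bL=[\bT,\bL]$.}

\pf Applying $\sigma$ to (1.2) gives
$\bT\bL\bD-\bD LT=(\sigma\bL)\bD+\bL\bT\bD-\bD LT$. $\Box$

\medskip
By (1.1), $\p_kD_i=(L_i^k)_+D_i-D_i(L^k)_+$. Since
$L_i^k=\sum_j(\bL^k)_{ij}D_jD_i^{-1}$, the first term is the $i$th entry of
$(\bL^k)_+\bD$. The lemma gives the discrete KP hierarchy
$$\p_k\bL=[(\bL^k)_+,\bL].\eqno(1.3)$$
Its first equation, $\bL'=[\bB,\bL]$, reads
$$\bL_{i+1,j}=\bL_{i,j-1}+\bL_{ij}'+(v_i-v_j)\bL_{ij}.\eqno(1.4)$$
Since $(\bL^k)_{0,-1}=\res L^k$, the diagonal of $(\bL^k)'=[\bB,\bL^k]$ gives
$$\Delta\res L^k=\p(\bL^k)_{00}.\eqno(1.5)$$

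\st{Proposition 1.3.}{$\cA$ is the polynomial algebra in the elements $S^iu_k$,
$i\in\mathbb Z$, $k\ge0$.}

\pf Let $\bar\bL$ be a matrix of the same shape as $\bL$ whose entries on and
below the diagonal are independent variables. They generate an algebra
$\bar\cA$, on which we define $\p$ by (1.4). The homomorphism
$\Phi:\bar\cA\to\cA$, $\bar\bL\mapsto\bL$, commutes with $\p$. Define a
differential homomorphism $\bar\Phi:\cA\to\bar\cA$ by
$v_i\mapsto-\bar\bL_{ii}$, $L\mapsto\sum_j\bar\bL_{0j}D_j$. Then
$\Phi\bar\Phi=1$. The matrices $\bar\Phi(\bL)$ and $\bar\bL$ have the same
zeroth row and satisfy (1.4) with the same $v_i$. If their difference were
nonzero, (1.4) would make its highest nonzero diagonal constant. But this
diagonal vanishes in the zeroth row. Hence $\bar\Phi\Phi=1$. $\Box$

\sect{2. Exchange of the space variable.}

For partial differential equations, Kersten, Krasil'shchik, Verbovetsky and
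Vitolo [KKVV 09] showed that Hamiltonian structures do not depend on how the
equation is presented. They regard polyvectors as conservation laws of the odd
cotangent system. We borrow this point of view and apply it to one continuous
and one discrete variable.

Let $R$ be a commutative $\mathbb C$-algebra with a derivation $\p$ and an
automorphism $S$ that commute. Let $\d:R\to\Omega$ be its module of K\"ahler
differentials.

\st{Definition 2.1.}{Elements $q_1,\dots,q_r$ are continuous coordinates if the
$\d\p^nq_\alpha$, $n\ge0$, form a basis of $\Omega$. Elements $u_1,\dots,u_s$
are lattice coordinates if the $\d S^nu_i$, $n\in\mathbb Z$, form a basis of
$\Omega$. If both exist, $R$ is doubly free.}

In this section $R$ is doubly free. In lattice coordinates, $\p$ is a
differential-difference equation. In continuous coordinates, $S$ is an
invertible differential substitution.

Let $\p$ and $\Delta$ be commuting operators on a vector space $V$. We call
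$f,g\in V$ {\em partners}, and write $f\sim g$, if
$$\Delta f-\p g\in\p\Delta V.$$
This relation depends only on $f$ modulo $\p V$ and on $g$ modulo $\Delta V$. It
is preserved by linear maps that commute with $\p$ and $\Delta$. A class in
$V/\p V$ is {\em invariant} if $\Delta$ annihilates it, and a class in
$V/\Delta V$ is invariant if $\p$ annihilates it.

\st{Lemma 2.2.}{If $\p$ and $\Delta$ are injective, then $\sim$ is a bijection
between the invariant classes in $V/\p V$ and those in $V/\Delta V$.}

\pf An invariant class on either side gives an equality $\Delta f=\p g$, and
hence a partner. If $f\sim g$ and $f\in\p V$, then $\p g\in\p\Delta V$, so
$g\in\Delta V$. The converse is symmetric. $\Box$

\medskip
By a {\em module} we mean an $R$-module $M$ with commuting operators $\p$ and
$S$, where $S$ is bijective, $\p(a\xi)=a'\xi+a\,\p\xi$, and
$S(a\xi)=(Sa)(S\xi)$. Morphisms are $R$-linear and commute with both operators.

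\st{Lemma 2.3.}{The operators $\p$ and $\Delta$ are injective on
$M\otimes_R\Omega$. Each class modulo $\p$ has a unique representative
$\sum\xi_\alpha\d q_\alpha$, and each class modulo $\Delta$ has a unique
representative $\sum\eta_i\d u_i$.}

\pf We have $\p(\xi\,\d\p^nq)=\xi\,\d\p^{n+1}q+\xi'\,\d\p^nq$ and
$S(\eta\,\d S^nu)=(S\eta)\,\d S^{n+1}u$. So $M\otimes\Omega$ is a free
$\mathbb C[\p]$-module on the space $\bigoplus M\d q_\alpha$, and a free
$\mathbb C[S^{\pm1}]$-module on the space $\bigoplus M\d u_i$. $\Box$

\medskip
The assertions about $\p$ alone do not need $S$ to act on $M$, and vice versa.

Let $\Theta^c$ be the free $R$-module on symbols $\p^n\theta_\alpha$, and put
$\vartheta^c=\sum\theta_\alpha\d q_\alpha$. The $Sq_\alpha$ are also continuous
coordinates. So there is exactly one semilinear action of $S$ on $\Theta^c$ that
commutes with $\p$ and satisfies $S\vartheta^c\equiv\vartheta^c$ modulo $\p$.
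The same construction for $S^{-1}$ gives its inverse, by uniqueness.

Similarly, let $\Theta^d$ be free on symbols $S^n\kappa_i$, and put
$\vartheta^d=\sum\kappa_i\d u_i$. There is exactly one action of $\p$ on
$\Theta^d$ that obeys the Leibniz rule, commutes with $S$, and satisfies
$\p\vartheta^d\equiv0$ modulo $\Delta$. These two actions are the usual
cotangent lifts of $S$ and of $\p$.

\st{Proposition 2.4.}{There is a unique isomorphism of modules
$\Theta^c\cong\Theta^d=:\Theta$ under which $\vartheta^c\sim\vartheta^d$. For
every pair of partners in $M\otimes\Omega$ there is a unique morphism
$\varphi:\Theta\to M$ such that $\varphi\vartheta^c$ and $\varphi\vartheta^d$
represent their classes.}

\pf By Lemma 2.3, $\varphi\mapsto\varphi\vartheta^c$ is a bijection from the
$R$-linear maps $\Theta^c\to M$ commuting with $\p$ to the classes modulo $\p$.
Since $\vartheta^c$ is invariant, it takes $S\varphi S^{-1}$ to
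$S(\varphi\vartheta^c)$. Hence morphisms $\Theta^c\to M$ correspond to invariant
classes modulo $\p$.

In the same way, $\varphi\mapsto\varphi\vartheta^d$ is a bijection from the
$R$-linear maps $\Theta^d\to M$ commuting with $S$ to the classes modulo
$\Delta$. It takes $[\p,\varphi]$ to $\p(\varphi\vartheta^d)$. Hence morphisms
$\Theta^d\to M$ correspond to invariant classes modulo $\Delta$.

Lemmas 2.2 and 2.3 now give a bijection
${\rm Hom}(\Theta^c,M)\cong{\rm Hom}(\Theta^d,M)$, natural in $M$. Both
statements follow from Yoneda's lemma. $\Box$

\medskip
Let $\hat R=\bigoplus_p\hat R^p$ be the exterior algebra of $\Theta$ over $R$,
regarded as a superalgebra. It has continuous coordinates $(q,\theta)$ and
lattice coordinates $(u,\kappa)$. We recall the standard description of
polyvectors by odd variables; see [G 02], [O 93, Section 7.1] and, for lattices,
[CW 20].

A {\em continuous $p$-vector} is a class $F\in\hat R^p/\p\hat R^p$. Put
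$\omega^c=\d\vartheta^c$. There is exactly one graded derivation $\cX_F$ of
$\hat R$ that commutes with $\p$ and satisfies
$$\iota_{\cX_F}\omega^c\equiv\d F\pmod\p.\eqno(2.1)$$
Up to sign, its values on $q$ and $\theta$ are the variational derivatives of
$F$ with respect to $\theta$ and $q$. The Schouten bracket is
$[F,\tilde F]=\cX_F\tilde F$, up to a sign depending only on the degrees. The
formula $\cX_Fq=H\theta$ identifies bivectors with skew-adjoint matrix
differential operators $H$, and $H$ is Hamiltonian if and only if $[F,F]=0$.

A {\em lattice $p$-vector} is a class $G\in\hat R^p/\Delta\hat R^p$. With
$\omega^d=\d\vartheta^d$, and with the same sign conventions, it has a
derivation $\cY_G$ that commutes with $S$ and satisfies
$\iota_{\cY_G}\omega^d\equiv\d G$ modulo $\Delta$. The Schouten bracket is
$\cY_G\tilde G$. For a bivector, $\cY_Gu=J\kappa$, where $J$ is a skew-adjoint
matrix difference operator.

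\st{Theorem 2.5.}{Let $R$ be doubly free.

(i) For $p\ge1$, the relation $\sim$ is a bijection between invariant continuous
$p$-vectors and invariant lattice $p$-vectors.

(ii) If $F\sim G$, then $\cX_F=\cY_G$.

(iii) If $F\sim G$ and $\tilde F\sim\tilde G$, then
$[F,\tilde F]\sim[G,\tilde G]$.

In particular, partner bivectors are Poisson simultaneously, and compatible
pairs correspond to compatible pairs.}

\pf By the argument of Lemma 2.3, $\p$ and $\Delta$ are injective on the 1-forms
of $\hat R$. For $p\ge1$ the map $\d$ is injective on $\hat R^p$, as one sees by
contracting with the Euler derivation. So $\p$ and $\Delta$ are injective on
$\hat R^p$, and Lemma 2.2 gives (i).

Apply $S$ to (2.1). Since $S\omega^c\equiv\omega^c$ modulo $\p$, uniqueness
gives
$$\cX_{SF}=S\cX_FS^{-1}.\eqno(2.2)$$
Now let $F\sim G$. Then $SF\equiv F$, so $\cX=\cX_F$ commutes with $S$ as well
as with $\p$, and so does $\iota_\cX$. Proposition 2.4 gives
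$\omega^c\sim\omega^d$. Therefore
$$\iota_\cX\omega^c\sim\iota_\cX\omega^d,\qquad \d F\sim\d G.$$
The left members agree modulo $\p$. By Lemma 2.2, the right members agree modulo
$\Delta$. This is the defining property of $\cY_G$, so (ii) holds.

Applying $\cX$ to $\tilde F\sim\tilde G$ gives (iii). The last assertion follows
from (iii) and from (i) with $p=3$. $\Box$

\st{Corollary 2.6.}{Let $H$ and $J$ be the operators of partner bivectors, and
let $\sum\xi_\alpha\d q_\alpha\sim\sum\eta_i\d u_i$ in $M\otimes\Omega$. Then
there is a derivation $\sigma:R\to M$, commuting with $\p$ and $S$, such that
$$\sigma q=H\xi,\qquad\sigma u=J\eta.$$
If the $S^n\eta_i$ are linearly independent over $R$, then so are the
$\p^n\xi_\alpha$.}

\pf Take the morphism $\varphi$ of Proposition 2.4, so that $\varphi\theta=\xi$
and $\varphi\kappa=\eta$. Put $\sigma=\varphi\cX_F|_R=\varphi\cY_G|_R$. Each of
the two independence statements says that $\varphi$ is injective. $\Box$

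\medskip
Invariance has its usual meaning on both sides. On the lattice, $\p G$ is the
Lie derivative of $G$ along the flow $\p$. So a Poisson bivector for which this
flow is Hamiltonian is invariant.

On the continuous side, let $a,b\in R$ and write
$\d a=\sum A_\alpha\d q_\alpha$, $\d b=\sum B_\beta\d q_\beta$, with
differential operators $A_\alpha$, $B_\beta$. The operator
$$\{a,b\}=\sum A_\alpha H_{\alpha\beta}B_\beta^*\in R[\p]\eqno(2.3)$$
does not depend on the coordinates. Its symbol is a $\lambda$-bracket, and $H$
is Hamiltonian exactly when this bracket makes $R$ a Poisson vertex algebra
[BDK 09]. The Hamiltonian flow of $\int b\,dx$ sends $a$ to $\{a,b\}(1)$. By
(2.2), $F$ is invariant if and only if $\{Sa,Sb\}=S\{a,b\}$, that is, if and
only if $S$ is a canonical transformation.

\sect{3. Band matrices.}

The algebra $\cA$ has infinitely many coordinates of each kind, so we first cut
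it down. For $m\ge1$ let $I_m$ be the ideal generated by the $S^iu_k$ with
$k>m$. It is stable under $S^{\pm1}$ and, by (1.4), under $\p$. By Proposition
1.3, $\cA/I_m$ is a polynomial algebra, and no nonzero element of $\cA$ lies in
all the $I_m$. Let $K_m$ be the field of fractions of $\cA/I_m$. It has lattice
coordinates $u_0,\dots,u_m$.

Fix $m$, and put $D=D_m$ and $c_j=\bL_{mj}$. Over $K_m$, row $m$ of (1.2) reads
$$DL=\p D+\sum_{j=0}^{m-1}c_jD_j.\eqno(3.1)$$

\st{Lemma 3.1.}{$K_m$ is doubly free, with continuous coordinates
$v_0,\dots,v_{m-1},a_1,\dots,a_m$.}

\pf Row $m$ of (1.4) consists of the following equations, in which $c_m=-v_m$:
$$c_0'+(v_m-v_0)c_0=0,\qquad
Sc_{j-1}=c_{j-1}+c_j'+(v_m-v_j)c_j\quad(1\le j\le m).\eqno(3.2)$$
Let $K$ be the field of differential rational functions in free variables
$v_j,c_j$, $0\le j<m$. Define $v_m$ and $Sc_0,\dots,Sc_{m-1}$ in $K$ by (3.2).
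The first equation can be solved for $v_0$ as well as for $v_m$. The others are
triangular in the $c_j$ and do not contain $v_0$. Hence
$v_1,\dots,v_m,Sc_0,\dots,Sc_{m-1}$ are again free generators of $K$. Thus
$Sv_j=v_{j+1}$ and (3.2) define a differential automorphism $S$ of $K$.

The homomorphism $\cA/I_m\to K$, $S^iu_k\mapsto S^{i-m}c_{m-k}$, commutes with
$S$ and, by (3.2), with $\p$. It takes $v_j,c_j$ to the free generators. So
these elements of $K_m$ are differentially independent, and they generate a copy
of $K$. By (3.2) this copy is stable under $S^{\pm1}$. It contains all the
$S^mu_k$, so it is $K_m$.

Finally, (3.1) shows that $a_k-c_{m-k}$, for $1\le k\le m$, is a differential
polynomial in $v_0,\dots,v_{m-1}$ and the $c_j$ with $m-k<j<m$. So the $a_k$ may
replace the $c_j$. $\Box$

\medskip
We write a lattice covector as $\sum\eta_k\d u_k=(\d\bL\,\bX)_{00}$, where
$S\bX_{ij}=\bX_{i+1,j+1}$ and $\bX_{-k,0}=\eta_k$. The two lattice structures
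assign to it the following variations of $\bL$:
$$J_1\bX=[\bX_+,\bL]_{\le0},\qquad
J_2\bX=(\bL\bX)_+\bL-\bL(\bX\bL)_+-(S\rho)\bL+\bL\rho.\eqno(3.3)$$
Here the subscript $\le0$ keeps the entries on and below the diagonal. The
diagonal matrix $\rho$, with $\rho_{ii}=S^i\rho_{00}$, solves
$\Delta\rho_{00}=[\bL,\bX]_{00}$. A solution exists because the diagonal of a
commutator is a total difference, and its choice does not affect $J_2$.

We use the following known result: {\sl $J_1$ and $J_2$ are compatible
Hamiltonian difference operators, both for the full matrix $\bL$ and for each
band $u_0,\dots,u_m$.} See [K 85] and [Ca 06, Section 4]; formula (3.3) is a
rearrangement of the case $N=1$ of the latter.

The flow $\p_k$ equals $J_1\bL^k=J_2\bL^{k-1}$. Its Hamiltonian densities are
therefore $(\bL^{k+1})_{00}/(k+1)$ and $(\bL^k)_{00}/k$. Taking $k=1$, we see
that both bivectors are invariant. By Theorem 2.5, they have partners on $K_m$.
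We denote these by $\{\,,\}_1^{(m)}$ and $\{\,,\}_2^{(m)}$. They are compatible
Poisson brackets, and $S$ preserves both.

To compute them we use a single covector, the squared eigenfunction. The
symmetry that it generates is well known, see for example [Oe 93]. Let $\Psi$
and $\Psi^*$ be the vector spaces over $K_m$ with bases $\psi_i$ and $\chi_i$,
$i\in\mathbb Z$. Arrange the $\psi_i$ in a column $\psi$ and the $\chi_i$ in a
row $\chi$. Let $S$ raise the index by one, and put
$$\psi'=\bB\psi,\quad z\psi=\bL\psi,\qquad
\chi'=-\chi\bB,\quad z\chi=\chi\bL.$$
In particular,
$$(\p+v_i)\psi_i=\psi_{i+1},\qquad(\p+v_i)^*\chi_i=\chi_{i-1}.\eqno(3.4)$$
The $K_m$-linear operator $z$ commutes with $S$, and with $\p$ because
$\bL'=[\bB,\bL]$. So $M=\Psi\otimes_{K_m[z]}\Psi^*$ is a module. The matrix
$\bZ_{ij}=\psi_i\chi_j$ has entries in $M$, and $\bL\bZ=\bZ\bL=z\bZ$.

Direct substitution shows that (3.3) is independent of the diagonals of $\bX$
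with $j-i<0$ and, over $K_m$, of those with $j-i>m$. So we may take $\bX=\bZ$
and $\rho=0$. This gives
$$J_1\bZ=-[\bZ_-,\bL],\qquad J_2\bZ=-z[\bZ_-,\bL].\eqno(3.5)$$

\st{Lemma 3.2.}{The elements $\psi_i\chi_j\in M$ with $0\le j-i\le m$ are
linearly independent over $K_m$.}

\pf $M$ is the cokernel of $z\otimes1-1\otimes z$ on $\Psi\otimes_{K_m}\Psi^*$.
Give $\psi_i\chi_j$ the degree $j-i$. The lowest part of this operator has
degree $-1$ and its highest part has degree $m$. They send $\psi_i\chi_j$ to
$$\psi_{i+1}\chi_j-\psi_i\chi_{j-1}\qquad\hbox{and}\qquad
\bL_{i,i-m}\psi_{i-m}\chi_j-\bL_{j+m,j}\psi_i\chi_{j+m},$$
respectively. Both are injective on homogeneous elements, because the term with
the largest index of $\psi$ cannot cancel. So every nonzero element of the image
has nonzero components in two degrees that differ by at least $m+1$. $\Box$

\st{Lemma 3.3.}{Let $Q=D(L-z)$. Then $Q\psi_0=0$, $Q^*\chi_{m-1}=0$, and
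$$\chi_{m-1}\,(\d Q)\psi_0\ \sim\ (\d\bL\,\bZ)_{00}.$$}

\pf By (3.1), $Q$ is a differential operator, and
$Q\psi_0=(\bL\psi)_m-z\psi_m=0$.

Put $r=\d\bL\,\psi$ and $g_i=\chi_ir_i=(\d\bL\,\bZ)_{ii}$. Applying $\d$ to
$\bL'=[\bB,\bL]$ gives $r'=\bB r+(z-\bL)\,\d\bB\,\psi$, where
$\d\bB=-{\rm diag}(\d v_i)$. With $e_{lj}=\chi_l\bL_{lj}\psi_j\,\d v_j$ we
obtain
$$g_i'=\chi_ir_{i+1}-\chi_{i-1}r_i+\sum_je_{ij}-\sum_le_{li}=f_{i+1}-f_i,$$
where
$$f_i=\chi_{i-1}r_i+e_{i-1,i}-\sum_{j<i\le l}e_{lj}.$$
All these sums are finite, and $Sf_i=f_{i+1}$. Thus $f_m\sim g_m$, and
$g_m\equiv g_0$ modulo $\Delta$. The two terms with $\d v_m$ in $f_m$ cancel,
leaving
$$f_m=\sum_{j=0}^{m-1}\psi_j(\chi_{m-1}\d c_j-\gamma_j\d v_j),\qquad
\gamma_j=\sum_{l\ge m}\chi_l\bL_{lj}.\eqno(3.6)$$

From $\chi\bL=z\chi$ and (3.4) we get $\gamma_{m-1}=-(\p-z)^*\chi_{m-1}$.
Differentiating $\gamma_j$ with the help of (1.4) and (3.4) gives a telescoping
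sum, and
$$\gamma_{j-1}=(\p+v_j)^*\gamma_j-c_j\chi_{m-1}.$$
Define operators $E_{m-1}=\p-z$ and $E_{j-1}=E_j(\p+v_j)+c_j$. Then
$\gamma_j=-E_j^*\chi_{m-1}$. By (3.1), $E_{-1}=Q$, and $\gamma_{-1}=0$ in a band
matrix. Hence $Q^*\chi_{m-1}=0$. The recursion for the $E_j$ also gives
$$\d Q=\sum_{j=0}^{m-1}(\d c_j+E_j\,\d v_j)D_j.$$
Integrating $\chi_{m-1}(\d Q)\psi_0$ by parts, we obtain (3.6). $\Box$

\sect{4. Brackets of the modified KP.}

Let $\cA^+\subset\cA$ be the differential subalgebra generated by the $a_k$ and
by the $v_i$ with $i\ge0$. Modulo $\p$, a covector on it has the form
$$\res(X\d L)+\sum_{i\ge0}\xi_i\d v_i,$$
where $X$ is a differential operator and the sum is finite. If
$X=\sum\p^{k-1}x_k$, the first term is congruent to $\sum x_k\d a_k$. Put
$$\Xi=\sum_iD_{i+1}^{-1}\xi_i'D_i,\qquad y'=\res[X,L]-\sum_i\xi_i'.$$
We assign to the covector two variations:
$$\sigma_1L=[X,L]_--\Xi,\qquad
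\sigma_1v_i=-\p\res(D_iXD_{i+1}^{-1}),\eqno(4.1)$$
$$\begin{array}{l}
\sigma_2L=(LX)_+L-L(XL)_++[y,L]-\Xi L,\\[4pt]
\sigma_2v_i=\xi_i'-y'-\p\res(D_iLXD_{i+1}^{-1}).
\end{array}\eqno(4.2)$$
The commutator $[y,L]$ involves only $y'$ and its derivatives. The choice of
$y'$ makes $\sigma_2L$ an operator of negative order. These formulas define two
infinite matrices $H_1,H_2$ of differential operators over $\cA^+$, indexed by
the generators of $\cA^+$. They do not depend on $m$. So far we claim nothing
about them.

In (4.2) one may add to $X$ any operator $e\p^{-1}+\dots$ of negative order.
This increases $(LX)_+$, $(XL)_+$ and $\res(D_iLXD_{i+1}^{-1})$ by $e$, and it
decreases $y'$ by $e'$. The changes cancel.

\st{Lemma 4.1.}{Let $U$ be a $\Psi$DO, $U_i=D_iUD_i^{-1}$, and
$\xi_i=\res(D_iUD_{i+1}^{-1})$. Then
$$\sum_{i=0}^{n-1}D_{i+1}^{-1}\xi_i'D_i=D_n^{-1}(U_n)_-D_n-U_-,\qquad
\sum_{i=0}^{n-1}\xi_i'=\res U_n-\res U.$$}

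\pf Since $U_{i+1}(\p+v_i)=(\p+v_i)U_i$, the operator
$(U_{i+1})_-(\p+v_i)-(\p+v_i)(U_i)_-$ is differential. Its order is at most
zero, so it equals
$$\res U_{i+1}-\res U_i=\res[\p+v_i,\,D_iUD_{i+1}^{-1}]=\xi_i'.$$
Summation over $i$ gives the second formula. For the first, multiply by
$D_{i+1}^{-1}$ on the left and by $D_i$ on the right before summing. $\Box$

\st{Proposition 4.2.}{In the coordinates
$q=(v_0,\dots,v_{m-1},a_1,\dots,a_m)$, the operator of $\{\,,\}_s^{(m)}$ is the
corresponding $2m\times2m$ block of $H_s$, reduced modulo $I_m$ ($s=1,2$).}

\pf Apply Corollary 2.6 to the partners of Lemma 3.3. By Lemma 3.2, the
continuous components of this covector and all their derivatives are linearly
independent. So a matrix differential operator is determined by its value on
this covector. It suffices to show that (4.1) and (4.2), evaluated on it, give
the same variations of $q$ as (3.5).

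We shall use the identity
$$(A\psi\p^{-1}\chi B)_-=(A\psi)\,\p^{-1}(B^*\chi),\eqno(4.3)$$
valid for differential operators $A,B$ and scalar functions $\psi,\chi$.

{\em The lattice side.} Put $\Gamma_i=\psi_i\p^{-1}\chi_{i-1}$. Let
$\sigma:\cA\to M$ be the derivation commuting with $\p$ such that
$$\sigma L=-[\Gamma_0,L],\qquad\sigma v_i=-(\psi_i\chi_i)'.\eqno(4.4)$$
By (3.4),
$$\Gamma_{i+1}(\p+v_i)-(\p+v_i)\Gamma_i
=\psi_{i+1}\chi_i-\psi_i\chi_{i-1}=(\psi_i\chi_i)'.$$
Hence $\sigma D_i=-\Gamma_iD_i+D_i\Gamma_0$. By (4.3),
$\res(\Gamma_iD_iD_{j+1}^{-1})=\psi_i\chi_j$ for $j<i$, and this residue is zero
for $j\ge i$. So $\Gamma_iD_i$ is the $i$th entry of $\bZ_-\bD$. Lemma 1.2 gives
$\sigma\bL=-[\bZ_-,\bL]$. The entries of $\bL$ generate $\cA$, so the two
variations (3.5) are $\sigma$ and $z\sigma$.

{\em The continuous side.} Put
$$Y=\psi_0\p^{-1}\chi_{m-1},\qquad W=YD,\qquad U=(L-z)W.$$
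By Lemma 3.3 and (4.3), the operators $DUD^{-1}=QY$ and $W(L-z)=YQ$ are
differential. Also
$$W_-=\Gamma_0,\qquad\res(D_iWD_{i+1}^{-1})=\psi_i\chi_i\quad(0\le i<m).
\eqno(4.5)$$
Modulo $\p$, our covector is $\res(Y\d Q)$. We have
$\d Q=D\,\d L+\d D\,(L-z)$ and $\d D=\sum_{i=0}^{m-1}DD_{i+1}^{-1}\d v_iD_i$. So
the covector has components
$$X=W_+,\qquad\xi_i=\res(D_iUD_{i+1}^{-1})\quad(0\le i<m).$$
The order of $X$ is $m-1$, so only the coordinates $q$ occur. Lemma 4.1 gives
$\Xi=-U_-$ and $\sum\xi_i'=-\res U$. Moreover $[W,L]_-=(YQ-U)_-=-U_-$.

In (4.1) we therefore obtain
$$\sigma_1L=[W,L]_--[\Gamma_0,L]+U_-=-[\Gamma_0,L].$$
The part $W_-$ does not contribute to the residue in (4.5), so
$\sigma_1v_i=-(\psi_i\chi_i)'$ for $0\le i<m$. Thus $\sigma_1q=\sigma q$.

In (4.2) we may take $X=W$. Then $y'=-\res U+\res U=0$,
$(LW)_-=U_-+z\Gamma_0$, and $(WL)_-=z\Gamma_0$. Hence
$$\sigma_2L=-(LW)_-L+L(WL)_-+U_-L=-z[\Gamma_0,L],$$
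$$\sigma_2v_i=\xi_i'-\p\res\big(D_i(U+zW)D_{i+1}^{-1}\big)
=-z(\psi_i\chi_i)'\qquad(0\le i<m).$$
Thus $\sigma_2q=z\sigma q$. $\Box$

\st{Theorem 4.3.}{The discrete KP and the modified KP are equivalent as
bi-Hamiltonian systems, in the following sense. Let $s=1,2$.

(i) For any $a,b\in\cA$ there is a unique $\{a,b\}_s\in\cA[\p]$ whose reduction
modulo $I_m$ equals $\{a,b\}_s^{(m)}$ for all sufficiently large $m$. On $\cA^+$
these brackets are given by (4.1) and (4.2). They determine $J_1$ and $J_2$ in
turn.

(ii) The two brackets are compatible Poisson vertex algebra structures on $\cA$,
and $S$ is an automorphism of both.

(iii) The coefficients of each $L_i$ obey the first and the second KP brackets.
For all $i,j\in\mathbb Z$,
$$\{v_i,v_j\}_1=0,\qquad\{v_i,v_j\}_2=(\delta_{ij}+1)\,\p.$$

(iv) Let $f,g\in\cA$ and $\Delta f=\p g$. Then the flow of $\int f\,dx$ for
$\{\,,\}_s$ equals the flow of $\sum_iS^ig$ for $J_s$. In particular, $\p_k$ is
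generated by $\int\res L^{k+1}dx/(k+1)$ for the first bracket and by
$\int\res L^kdx/k$ for the second.}

\pf (i) Let $a,b\in\cA^+$. For all large $m$ they are differential polynomials
in the coordinates $q$ of Proposition 4.2. By that proposition and (2.3),
$\{a,b\}_s^{(m)}$ is the reduction of one operator over $\cA^+$, computed from
$H_s$. For arbitrary $a,b\in\cA$, choose $n$ with $S^na,S^nb\in\cA^+$ and use
$$\{a,b\}_s^{(m)}=S^{-n}\{S^na,S^nb\}_s^{(m)}.$$
Uniqueness holds because the $I_m$ decrease and have zero intersection.
Conversely, Proposition 4.2 recovers each $\{\,,\}_s^{(m)}$ from $\{\,,\}_s$.
Theorem 2.5 then recovers $J_s$ modulo each $I_m$, and hence $J_s$.

(ii) Fix a linear combination of the two brackets. Each instance of
sesquilinearity, skew-symmetry, the Leibniz rule, the Jacobi identity or
$S$-invariance involves the brackets of finitely many pairs of elements of
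$\cA$. For the Jacobi identity, these elements include the coefficients of the
inner brackets. By (i) and Theorem 2.5, the identity holds modulo $I_m$ for all
large $m$. So it holds in $\cA$.

(iii) For $\xi=0$, the formulas for $\sigma_1L$ and $\sigma_2L$ are the two
Hamiltonian structures of KP. For $X=0$ we get $\sigma_1v_i=0$ and
$\sigma_2v_i=\xi_i'+\sum_j\xi_j'$. Invariance under $S$ extends this to all
indices.

(iv) In $K_m$ we have $f\sim g$, so $\d f\sim\d g$. By Corollary 2.6 with
$M=K_m$, the two flows agree on $K_m$. Their values on a given $a\in\cA$
therefore agree modulo $I_m$ for all large $m$, and so they are equal. The last
statement follows from (1.5). $\Box$

\medskip
For the modified KdV, the Kupershmidt--Wilson theorem [KW 81] says that
factorization of the Lax operator splits the second bracket. Versions for KP,
with finitely many first-order factors, are due to Kupershmidt [K 89] and Cheng
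[Ch 95]. The bracket that comes from the lattice also splits, with the
first-order factors in the denominator: $L=D_n^{-1}P$.

\st{Corollary 4.4.}{Let $n\ge1$ and $P=D_nL$. The second bracket assigns to the
covector $\res(Y\d P)+\sum_{i=0}^{n-1}\zeta_i\d v_i$ the variation
$$\sigma_2P=(PY)_+P-P(YP)_++[y,P],\qquad
\sigma_2v_i=\zeta_i'-y'\quad(0\le i<n),$$
where $y'=\res[Y,P]-\sum\zeta_i'$.}

\pf The covector has $X=YD_n$ and $\xi_i=\zeta_i+\res(D_iLXD_{i+1}^{-1})$. This
gives $\sigma_2v_i$. Put $\Xi_0=\sum D_{i+1}^{-1}\zeta_i'D_i$. Lemma 4.1 with
$U=LX$ gives the stated $y'$ and
$$\Xi=\Xi_0+D_n^{-1}(PY)_-D_n-(LX)_-.$$
Hence
$$\sigma_2L=L(YP)_--D_n^{-1}(PY)_-P+[y,L]-\Xi_0L,\qquad
\sigma_2D_n=D_n\Xi_0+[y,D_n].$$
Substitute these in $\sigma_2P=(\sigma_2D_n)L+D_n\sigma_2L$. $\Box$

\medskip
Without the terms in $y$, this is the direct sum of the Adler--Gelfand--Dickey
bracket for $P$ and $n$ free fields. The terms in $y$ preserve the constraint
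that the coefficient of $\p^n$ in $P$ is $v_0+\dots+v_{n-1}$. Up to an overall
sign, the bracket of the $n$th modified KdV is $(\delta_{ij}-1/n)\p$. Theorem
4.3(iii) shows that the discrete KP selects the value $n=-1$ in this formula.

\medskip\noindent
{\bf Remark.} The words ``sufficiently large'' in Theorem 4.3 cannot be omitted.
In $K_1$ we have $v_1=v_0-c_0'/c_0$ and $c_0=a_1-v_0'$, so (4.1) gives
$\{v_1,v_0\}_1^{(1)}=\p\,c_0^{-1}\p$. In $\cA$ the same bracket is zero. Thus
the continuous brackets of $\cA$ do not simply restrict to the bands, although
the lattice brackets do.

\sect{References.}

\begingroup
\parindent=0pt\parskip=6pt

[AFZ 94] Aratyn, H., Ferreira, L.A. and Zimerman, A.H., On discrete symmetries
of the multi-boson KP hierarchies, Phys. Lett. B, 1994, arXiv:hep-th/9312144

[ANP 94] Aratyn, H., Nissimov, E. and Pacheva, S., Hamiltonian structures of the
multi-boson KP hierarchies, abelianization and lattice formulation, Phys. Lett.
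B, 1994, arXiv:hep-th/9401058

[BDK 09] Barakat, A., De Sole, A. and Kac, V.G., Poisson vertex algebras in the
theory of Hamiltonian equations, Jpn. J. Math., 4, 141--252, 2009

[BX 92] Bonora, L. and Xiong, C.S., An alternative approach to KP hierarchy in
matrix models, Phys. Lett. B, 285, 191--198, 1992

[Ca 06] Carlet, G., The extended bigraded Toda hierarchy, J. Phys. A, 39,
9411--9435, 2006, arXiv:math-ph/0604024

[CDZ 04] Carlet, G., Dubrovin, B. and Zhang, Y., The extended Toda hierarchy,
Mosc. Math. J., 4, 313--332, 2004

[Ch 95] Cheng, Y., Modifying the KP, the $n$th constrained KP hierarchies and
their Hamiltonian structures, Comm. Math. Phys., 171, 661--682, 1995

[CW 20] Casati, M. and Wang, J.P., A Darboux--Getzler theorem for scalar
difference Hamiltonian operators, Comm. Math. Phys., 374, 1497--1529, 2020

[D 99] Dickey, L.A., Modified KP and discrete KP, Lett. Math. Phys., 48,
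277--289, 1999, arXiv:solv-int/9902008

[G 02] Getzler, E., A Darboux theorem for Hamiltonian operators in the formal
calculus of variations, Duke Math. J., 111, 535--560, 2002

[K 85] Kupershmidt, B.A., Discrete Lax equations and differential-difference
calculus, Ast\'erisque, 123, 1985

[K 89] Kupershmidt, B.A., On the integrability of modified Lax equations,
J. Phys. A, 22, L993, 1989

[KKVV 09] Kersten, P., Krasil'shchik, I., Verbovetsky, A. and Vitolo, R.,
Hamiltonian structures for general PDEs, Abel Symposia, 5, 187--198, 2009,
arXiv:0812.4895

[KL 18] Kac, V.G. and van de Leur, J., Equivalence of formulations of the MKP
hierarchy and its polynomial tau-functions, Jpn. J. Math., 13, 235--271, 2018

[KW 81] Kupershmidt, B.A. and Wilson, G., Modifying Lax equations and the second
Hamiltonian structure, Invent. Math., 62, 403--436, 1981

[LWZ 23] Liu, S.-Q., Wang, Z. and Zhang, Y., Variational bihamiltonian
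cohomologies and integrable hierarchies III: linear reciprocal transformations,
Comm. Math. Phys., 403, 2023

[O 93] Olver, P.J., Applications of Lie groups to differential equations, second
edition, Springer, 1993

[Oe 93] Oevel, W., Darboux theorems and Wronskian formulas for integrable
systems I: constrained KP flows, Physica A, 195, 533--576, 1993

[Z 18] Zabrodin, A., On matrix modified KP hierarchy, arXiv:1802.02797, 2018

\endgroup
\end{document}
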